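\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\divi}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Non-unimodal Gorenstein domains]
{Non-unimodal Gorenstein domains of small codimension and large socle degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Stanley's unimodality conjecture for standard graded Gorenstein
domains fails in every codimension $c \geq 10$ (for $c \geq 11$ in positive
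characteristic) and, for each such $c$, in every sufficiently large socle degree
$e$. The $h$-vectors we obtain are strictly convex on an interval of length about
$e/7$ around the middle. The smallest codimension of a previously known
counterexample is 33.

We also show that, in a suitable fixed codimension, the valley can occupy an
arbitrarily large fraction of the $h$-vector. Both results come from a general
construction of Gorenstein domains from level sets of points.
\end{abstract}

\maketitle

\section{Introduction}

Among the numerical questions about Gorenstein rings, few have been as persistent
as that of the shape of their Hilbert functions. If $A$ is a standard graded
Cohen-Macaulay algebra over a field $k$, we write its Hilbert series as
\[
\sum_{j \geq 0} \dim_k A_j \cdot t^j
= \frac{h_0 + h_1 t + \cdots + h_e t^e}{(1-t)^{\dim A}},
\qquad h_e \neq 0,
\]
and refer to $(h_0,\ldots,h_e)$, $h_1$ and $e$ as the {\em $h$-vector}, the
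{\em codimension} and the {\em socle degree} of $A$. Gorenstein $h$-vectors are
symmetric. Stanley \cite{St1} proved that they are unimodal in codimension at most
three, and he found an artinian example of codimension 13 that is not. Bernstein
and Iarrobino \cite{BI} lowered the codimension to five (see also \cite{BL}). In
codimension four, Iarrobino and Srinivasan \cite{IS}, Migliore, Nagel and Zanello
\cite{MNZ}, and Seo and Srinivasan \cite{SS} established unimodality for ideals of
small initial degree.

The classical non-unimodal examples are trivial extensions, so they are far from
being domains. One of the motivations for \cite{MNZ} was the following prediction.

\begin{conjecture}[Stanley \cite{St}, Hibi \cite{Hi}] \label{conj}
Every standard graded Gorenstein domain has a unimodal $h$-vector.
\end{conjecture}

\noindent It holds for standard graded Gorenstein Ehrhart rings (see \cite{APP}).
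However, Hibi and Miyashita \cite{HM} have recently disproved it by means of two
examples, verified by computer, with $h$-vectors
\[
(1,33,147,146,147,33,1) \quad \hbox{and} \quad
(1,453,1768,1975,1974,1975,1768,453,1).
\]
In both cases the codimension is much larger than the socle degree, and the valley
consists of one entry. The setting of \cite{St1}, \cite{BI} and \cite{MNZ} is the
opposite one: the codimension is small and fixed, and the socle degree is
arbitrary. One could still hope that in a fixed codimension Conjecture \ref{conj}
has at most finitely many exceptional $h$-vectors. Our main result shows that this
fails as soon as the codimension is ten.

\begin{theorem} \label{thm-intro}
Let $k$ be an algebraically closed field. Let $c \geq 10$ if $\chara k = 0$, and
$c \geq 11$ otherwise. There is a constant $N$ such that, for every sufficiently
large $e$ and every $d \geq 2$, some standard graded Gorenstein domain over $k$ of
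dimension $d$, codimension $c$ and socle degree $e$ has an $h$-vector satisfying
\[
h_j = \kappa \left( j - \frac{e}{2} \right)^2 + \kappa'
\qquad \hbox{whenever} \qquad
\left| j - \frac{e}{2} \right| \leq \frac{e}{14} - N,
\]
where $\kappa > 0$ and $\kappa'$ do not depend on $j$.

In particular, Conjecture \ref{conj} fails in codimension $c$ for all but finitely
many socle degrees.
\end{theorem}

For instance, over $\mathbb{C}$ there are integral arithmetically Gorenstein curves
in $\PP^{11}$ with non-unimodal $h$-vectors of every large length. If we allow a
larger, but still fixed, codimension, then almost all of the first half of the
$h$-vector can be decreasing.

\begin{theorem} \label{thm-intro2}
Let $k$ be algebraically closed and let $\delta > 0$. There is an integer $c$ such
that, for every sufficiently large $e$, some standard graded Gorenstein domain over
$k$ of codimension $c$ and socle degree $e$ satisfies $h_{j-1} > h_j$ for all $j$
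with $\delta e \leq j \leq \frac{e}{2}$.
\end{theorem}

As in \cite{St1} and \cite{BI}, the valley comes from the trivial extension of a
level algebra by its canonical module. The new point is that we can place such a
non-reduced ring inside a domain, at the cost of a summand of the $h$-vector that
is {\em constant} near the middle, and with control of the number of generators. We
start from a level set of points $D$, draw a curve through its Gale transform, and
pinch a cone over that curve along the trivial extension. Then we factor out a copy
of a twisted canonical module. This last step is a variant of the construction of
Gorenstein schemes as twisted anticanonical divisors \cite{KMMNP}, and we check that
it is compatible with the pinching by the residue theorem, as in Rosenlicht's theory
of singular curves (see \cite[Chapter IV]{Se}). The argument is general and needs no
computer calculations. Codimension ten is reached when $D$ consists of 27 general
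points of $\PP^3$.

Section \ref{sec-prel} contains the preparations, the main one being the
construction of the curve. The domains are built in Section \ref{sec-lift}. In
Section \ref{sec-valley} we exhibit suitable sets of points and deduce Theorems
\ref{thm-intro} and \ref{thm-intro2}.


\section{Preliminary results} \label{sec-prel}

From now on $k$ is algebraically closed. We write $H_M(t)$ for the Hilbert series
of a graded module $M$, and we set $[a] = 1 + t + \cdots + t^{a-1}$. The
{\em $h$-polynomial} of a standard graded algebra is $\sum h_j t^j$.

Let $D \subset \AA^r$ be a finite set of at least two points, and let $k^D$ be the
algebra of functions on $D$, with the pairing
$\langle f, g \rangle = \sum_{p \in D} f(p) g(p)$. For subspaces
$U, U' \subset k^D$, we denote by $UU'$ the span of the products of their elements.
Let $F_j \subset k^D$ be the space of restrictions of polynomials of degree at most
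$j$, so that $F_j = 0$ if $j < 0$. The $h$-polynomial of $D$ is
\[
h_D(t) = \sum_j \dim_k (F_j/F_{j-1}) \cdot t^j .
\]
We denote its degree by $m$, and we put
\[
V = F_{m-1}^{\perp}, \qquad \tau = \dim_k V.
\]
The canonical module of the homogeneous coordinate ring of $D$ is
$\bigoplus_j F_{-j}^\perp$ (see \cite{EP}). Thus $D$ is {\em level}, i.e.\ this
module is generated in a single degree, exactly when
\begin{equation} \label{eq-level}
F_j V = F_{m-1-j}^\perp \qquad \hbox{for all } j \geq 0.
\end{equation}
We call $D$ {\em admissible} if it is level and $V^2 = k^D$. The second condition
says that $V$ maps $D$ bijectively onto a set of points of $\PP^{\tau-1}$, a Gale
transform, that imposes independent conditions on quadrics. It implies that
$\tau \geq 2$ and that $V^b = k^D$ for all $b \geq 2$.

\begin{lemma} \label{lem-level}
Assume that no non-zero polynomial of degree at most $m-1$ vanishes on $D$. Then
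$D$ is level, provided that every $f \in k^D$ with $fF_1 \subset F_{m-1}$ belongs to
$F_{m-2}$. The latter condition holds if no non-zero polynomial of degree at most
$m$ vanishes on $D$.
\end{lemma}

\begin{proof}
We have $(F_jV)^\perp = \{ f : fF_j \subset F_{m-1} \}$. By induction on $j$,
Equation (\ref{eq-level}) follows once we know that $fF_1 \subset F_a$ implies
$f \in F_{a-1}$, for $0 \leq a \leq m-1$. Such an $f$ is given by a polynomial of
degree at most $a$, and on $D$ its product with any variable agrees with a
polynomial of degree at most $a$. If no non-zero polynomial of degree at most $a+1$
vanishes on $D$, these are identities of polynomials, and so $f \in F_{a-1}$.
\end{proof}

Our domains will first be constructed with generators of various degrees. To pass
to a standard grading we use the substitution from the step-by-step homogenization
of McCullough and Peeva \cite{MP}.

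\begin{lemma} \label{lem-standard}
Let $B$ be a graded Cohen-Macaulay domain, generated over $k$ by non-zero
homogeneous elements $b_1, \ldots, b_n$ of positive degrees $w_1, \ldots, w_n$.
Then, for every $d \geq 2$, there is a standard graded Cohen-Macaulay domain of
dimension $d$ with $h$-polynomial
\[
H_B(t) \cdot \frac{\prod_{i} (1-t^{w_i})}{(1-t)^{n - \dim B}}.
\]
\end{lemma}

\begin{proof}
Let $b \neq 0$ have degree $w$, and put $B' = B[y,z]/(yz^{w-1} - b)$, where $y$ and
$z$ have degree one. This ring is Cohen-Macaulay of dimension $\dim B + 1$, and its
Hilbert series is $H_B(t) (1-t^w)/(1-t)^2$. If $w = 1$, then $B' = B[z]$. Otherwise
$z, \, yz^{w-1} - b$ is a regular sequence of forms, so $z$ is a non-zerodivisor of
$B'$ and $B' \subset B[z,z^{-1}]$. In both cases $B'$ is a domain containing $B$.
Performing this operation for $b_1, \ldots, b_n$ in turn, we get a standard graded
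domain with the stated $h$-polynomial.

Adjoining a variable raises the dimension. If the dimension is at least three, then
a general hyperplane section is irreducible and generically reduced by Bertini's
theorem \cite{J}. Being Cohen-Macaulay, its coordinate ring is again a domain.
Neither operation changes the $h$-polynomial.
\end{proof}

The generators in Lemma \ref{lem-standard} need not be minimal. Applying it to a
standard graded domain, with one redundant generator of degree two, we see that we
can always multiply the $h$-polynomial by $1+t$. We also recall the following
criterion.

\begin{theorem}[Stanley {\cite[Theorem 4.4]{St1}}] \label{thm-stanley}
A standard graded Cohen-Macaulay domain is Gorenstein if and only if its $h$-vector
is symmetric.
\end{theorem}

For a divisor $E$ on a smooth projective curve, $L(E)$ denotes the space of rational
functions $f$ with $\divi f + E \geq 0$. Part (b) of the next result is what will
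keep the codimension small.

\begin{proposition} \label{prop-curve}
Let $D$ be admissible, and let $v_1, \ldots, v_\tau$ be a basis of $V$. There are a
smooth irreducible projective curve $C$, a reduced divisor $P$ on $C$ whose points
are identified with those of $D$, a local parameter $\ep$ at each point of $P$, an
effective divisor $H \neq 0$ disjoint from $P$, and functions
$u_1, \ldots, u_\tau \in L(H-P)$ such that:
\begin{itemize}
\item[(a)] $u_i \equiv v_i(p) \ep \pmod{\ep^2}$ at every point $p$ of $P$;
\item[(b)] for every $j$, the space $L(jH - 2P)$ is spanned by the monomials in
$u_1, \ldots, u_\tau$ whose degree $b$ satisfies $2 \leq b \leq j$.
\end{itemize}
\end{proposition}

\begin{proof}
The points $(v_1(p) : \ldots : v_\tau(p))$, for $p \in D$, are distinct and span
$\PP^{\tau-1}$. By \cite{KA} they lie on a smooth complete intersection curve $Y$,
which is irreducible and projectively normal. (If $\tau = 2$, then $Y = \PP^1$.) Let
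$P_Y$ be the divisor they form, and let $s_1, \ldots, s_\tau$ be the homogeneous
coordinates. Choose a large integer $a$, not divisible by $\chara k$, and a general
section $\varphi$ of $\mathcal{O}_Y(a)(P_Y)$. As a rational section of
$\mathcal{O}_Y(a)$, it has simple poles at the points of $P_Y$, no other poles, and
simple zeros.

Let $\pi : C \to Y$ be the smooth cyclic cover of degree $a$ on which
$\pi^* \mathcal{O}_Y(1)$ has a rational section $\psi$ with $\psi^a = \varphi$. It
is totally ramified over the zeros and poles of $\varphi$, hence irreducible. We have
$\divi \psi = H - P$, where $H$ and $P$ are the reduced preimages of the zeros and of
the poles. Put $u_i = s_i/\psi \in L(H-P)$. After rescaling the local parameters, we
obtain (a).

Multiplication by $\psi^j$ identifies $L(jH - jP)$ with the space of global sections
of $\pi^* \mathcal{O}_Y(j)$. By decomposing into eigenspaces, we see that this space
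is spanned by regular sections $\psi^i f$, where $0 \leq i < a$ and $f$ is a rational
section of $\mathcal{O}_Y(j-i)$. Since $i < a$, such a product is regular exactly
when $f$ is regular and, in case $i \geq 1$, vanishes on $P_Y$. By projective
normality $f$ is a form in $s_1, \ldots, s_\tau$, and
$\psi^{-j} \psi^i f = f(u_1, \ldots, u_\tau)$. A non-zero form vanishing on $P_Y$ has
degree at least two. Therefore $L(H-P)$ is spanned by the $u_i$, while for
$j \geq 2$ the space $L(jH - jP)$ lies in the span of the monomials listed in (b).

The first statement, together with (a), gives $L(H-2P) = 0$. This proves (b) for
$j \leq 1$. Now let $2 \leq b < j$. Taking the coefficients of $\ep^b$ defines a map
$L(jH - bP) \to k^D$ with kernel $L(jH - (b+1)P)$. The images of the monomials of
degree $b$ span $V^b = k^D$. We conclude by descending induction on $b$.
\end{proof}


\section{From level sets of points to Gorenstein domains} \label{sec-lift}

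The first two terms in the formula below give the $h$-polynomial of the trivial
extension of the coordinate ring of $D$ by its canonical module, when the linear
forms have degree $q$ and the generators of the module have degree $\nu$. The
essential feature of the third term is that $p$ does not depend on $q$.

\begin{theorem} \label{thm-lift}
Let $D \subset \AA^r$ be admissible. There are a positive integer $\mu$ and a
polynomial $p(t) \in \Z[t]$ with the following property. For all integers
$\nu \geq 1$, $q > \mu\nu$ and $d \geq 2$, there is a standard graded Gorenstein
domain of dimension $d$ and codimension $r + \tau$ whose $h$-polynomial is
\begin{equation} \label{eq-h}
\left( h_D(t^q) + t^{mq+\nu} h_D(t^{-q})
+ \frac{p(t^\nu) - t^{mq+2\nu} p(t^{-\nu})}{1 - t^\nu} \right) [q]^r \, [\nu]^\tau .
\end{equation}
Its socle degree is $mq + \nu + r(q-1) + \tau(\nu-1)$.
\end{theorem}

\begin{proof}
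We use the data provided by Proposition \ref{prop-curve}. Let $K$ be the function
field of $C$, and let $\lambda, \xi, w$ be variables. Denote by $\Omega_j$ the space
of rational differentials $\omega$ on $C$ with $\divi \omega + 2P + jH \geq 0$, and
set
\[
\Gamma = \bigoplus_{j \geq 0} L(jH) \lambda^j, \qquad
I = \bigoplus_{j \geq 0} L(jH - 2P) \lambda^j, \qquad
\Omega = \bigoplus_{j \in \Z} \Omega_j \lambda^j .
\]
Then $\Gamma \subset K[\lambda]$ is a finitely generated normal domain of dimension
two, and $I$ is an ideal of $\Gamma$. The finitely generated $\Gamma$-modules
$\Gamma$ and $\Omega$ have depth two, because they are full modules of sections of
line bundles.

Let $G = k^D[\ep]/(\ep^2)$ be the ring of functions on the subscheme $2P$.
Restriction to $2P$ gives a homomorphism
\[
\rho : \Gamma[\xi] \to G[\lambda, \xi]
\]
with kernel $I[\xi]$. Let $\mathcal{M} = T_C(m\mu H - 2P)$, where $T_C$ is the
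tangent bundle. We fix $\mu$ so large that:
\begin{itemize}
\item $L(\mu H) \to G$ is surjective, but not injective;
\item $\Omega_j = 0$ for all $j \leq -\mu$;
\item the degree of $\mathcal{M}(-2P)$ is at least twice the genus of $C$.
\end{itemize}

Choose non-zero $f_1, \ldots, f_r \in L(\mu H)$ such that
$\rho(f_i) \in k^D \subset G$ is the $i$-th coordinate function of $\AA^r$. Next we
choose two sections $\sigma_0, \sigma_1$ of $\mathcal{M}$, which we view as rational
vector fields. We require that they have no common zero as sections of
$\mathcal{M}$, that $\sigma_1 \neq 0$, and that at each point of $P$
\begin{equation} \label{eq-sigma}
\sigma_0 \equiv \ep^2 \frac{\partial}{\partial \ep}, \qquad
\sigma_1 \equiv 0 \pmod{\ep^4}.
\end{equation}
This is possible since $\mathcal{M}(-2P)$ is non-special and base point free. Indeed,
we may take for $\sigma_1$ any non-zero section of $\mathcal{M}(-2P)$, and for
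$\sigma_0$ a general section of $\mathcal{M}$ with the prescribed restriction to
$2P$.

Finally, put $\eta = \xi \lambda^\mu$ and
\[
S = k[\lambda, \, \lambda u_1, \ldots, \lambda u_\tau, \,
\xi, \, \eta f_1, \ldots, \eta f_r] \subset \Gamma[\xi],
\qquad
\sigma = \lambda^{m\mu} (\xi^m \sigma_0 + w \sigma_1).
\]
Evaluating differentials on vector fields, we get an ideal
\[
\mathfrak{b} = \sigma \cdot \Omega[\xi, w] \subset \Gamma[\xi, w],
\]
which is isomorphic to $\Omega[\xi,w]$ as a module. We will show that
$\mathfrak{b} \subset S[w]$, and that $B = S[w]/\mathfrak{b}$ is a Cohen-Macaulay
domain.
\medskip

\noindent {\bf Step 1:} {\em The structure of $S$.}

By Proposition \ref{prop-curve}(b) we have $I[\xi] \subset S$. Hence $S$ is the full
preimage of the ring $Z = \rho(S)$. By Proposition \ref{prop-curve}(a),
\begin{equation} \label{eq-Z}
Z = \sum_{a \geq 0}
\left( \eta^a F_a + \lambda \eta^a \ep F_a V \right) k[\lambda, \xi].
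\end{equation}
Write $F_a = F_{a-1} \oplus U_a$ and $F_aV = F_{a-1}V \oplus U'_a$. Then $Z$ is the
free $k[\lambda,\xi]$-module
\begin{equation} \label{eq-free}
Z = \bigoplus_{a=0}^m
\left( \eta^a U_a \oplus \lambda \eta^a \ep U'_a \right) \otimes k[\lambda,\xi],
\end{equation}
and (\ref{eq-level}) gives $\dim_k U'_a = \dim_k U_{m-a}$. The module $\Gamma/I$ is
free of finite rank over $k[\lambda]$, since it embeds in $G[\lambda]$. In
particular, $\Gamma[\xi]$ is a finite $S$-module.
\medskip

\noindent {\bf Step 2:} {\em $\mathfrak{b}$ is contained in $S[w]$.}

Let $\omega \in \Omega_j$. We may assume that $j > -\mu$. Along $P$ we write
\[
\omega = \left( \frac{\alpha}{\ep^2} + \frac{\beta}{\ep} + \cdots \right) d\ep,
\qquad \alpha, \beta \in k^D.
\]
We have
\[
\sigma \cdot \omega \lambda^j
= \eta^m \lambda^j (\sigma_0 \omega) + w \lambda^{m\mu + j} (\sigma_1 \omega).
\]
By (\ref{eq-sigma}), the second summand lies in $wI$, and $\rho$ maps the first one
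to $\eta^m \lambda^j (\alpha + \ep \beta)$. Thus it suffices to show that
$\eta^m \lambda^j \alpha$ and $\eta^m \lambda^j \ep\beta$ belong to $Z$. Since
$F_m = F_m V = k^D$, Equation (\ref{eq-Z}) gives this for the former if $j \geq 0$,
and for the latter if $j \geq 1$.

If $j \leq 0$, then $\omega$ has no poles outside $P$. By the residue theorem,
$\beta \in F_0^\perp = F_{m-1}V$. Hence
\[
\eta^m \lambda^j \ep \beta
= \xi \lambda^{\mu + j - 1} \cdot \lambda \eta^{m-1} \ep \beta \in Z.
\]
If $j \leq -1$, then the differentials $u_i \omega$ also have no poles outside $P$.
The residue theorem now says that $\langle v_i, \alpha \rangle = 0$ for all $i$, that
is, $\alpha \in F_{m-1}$. Hence
\[
\eta^m \lambda^j \alpha = \xi \lambda^{\mu + j} \cdot \eta^{m-1} \alpha \in Z.
\]
\smallskip

\noindent {\bf Step 3:} {\em $B$ is a domain.}

The polynomial $\xi^m + (\sigma_1/\sigma_0) w$ generates a prime ideal of
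$K[\lambda, \xi, w]$. Let $\mathfrak{p}$ be its intersection with $\Gamma[\xi,w]$.
Clearly $\mathfrak{b} \subset \mathfrak{p}$, and we claim that equality holds.

The ideal $\mathfrak{p}$ is spanned by elements $\lambda^j f$, where $f$ is a
polynomial in $\xi, w$ with coefficients in $L(jH)$ and
\[
f = (\xi^m \sigma_0 + w \sigma_1) \, \omega
\]
for some polynomial $\omega$ whose coefficients are rational differentials. For a
point $y \in C$, let $\ord_y$ of a polynomial be the least order at $y$ of its
coefficients. By Gauss's lemma, $\ord_y$ is additive on products. Since $\sigma_0$
and $\sigma_1$ have no common zero in $\mathcal{M}$, the number
$\ord_y (\xi^m \sigma_0 + w \sigma_1)$ is exactly the coefficient of $y$ in
$2P - m\mu H$. It follows that the coefficients of $\omega$ lie in
$\Omega_{j - m\mu}$. This means that $\lambda^j f \in \mathfrak{b}$, as claimed.

Therefore $\widetilde{B} = \Gamma[\xi,w]/\mathfrak{b}$ is a domain, and so is its
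subring $B$. Note also that the $r + \tau + 3$ given generators of $S[w]$ have
non-zero images in $B$.
\medskip

\noindent {\bf Step 4:} {\em $B$ is Cohen-Macaulay of dimension three.}

We give degree zero to $K$, and we set
\[
\deg \lambda = \nu, \qquad \deg \xi = q - \mu\nu, \qquad \deg w = m \deg \xi .
\]
Then $\deg \eta = q$ and $\deg \sigma = mq$, and all modules below are graded and
finite over $S[w]$. Both $\Gamma[\xi,w]$ and $\mathfrak{b}$ have depth four, so
$\widetilde{B}$ has depth three and dimension three. The quotient
$\widetilde{B}/B = \Gamma[\xi,w]/S[w]$ fits into an exact sequence
\[
0 \to Z[w] \to (\Gamma/I)[\xi,w] \to \widetilde{B}/B \to 0 .
\]
By Step 1, the first two modules are free of finite rank over $k[\lambda,\xi,w]$.
Thus $\widetilde{B}/B$ has depth at least two. The sequence
$0 \to B \to \widetilde{B} \to \widetilde{B}/B \to 0$ now shows that $B$ has depth
three.
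\medskip

\noindent {\bf Step 5:} {\em The Hilbert series.}

Define $p$ by
\[
\sum_j \dim_k L(jH - 2P) \cdot t^j = \frac{p(t)}{(1-t)^2}.
\]
This is a polynomial, and it is divisible by $t^2$ by Proposition
\ref{prop-curve}(b). By the Riemann-Roch theorem,
$\dim_k L(jH - 2P) - \dim_k \Omega_{-j}$ is a linear function of $j$. Taking second
differences, we get
\begin{equation} \label{eq-Omega}
\sum_j \dim_k \Omega_j \cdot t^j = \frac{t^2 p(t^{-1})}{(1-t)^2}.
\end{equation}
Now $H_B = H_{Z[w]} + H_{I[\xi,w]} - H_{\mathfrak{b}}$. Together with
(\ref{eq-free}) and (\ref{eq-Omega}), this shows that
\[
(1 - t^{\deg \lambda}) (1 - t^{\deg \xi}) (1 - t^{\deg w}) \, H_B(t)
\]
equals the expression in parentheses in (\ref{eq-h}). Besides $\lambda$, $\xi$ and
$w$, the ring $B$ has $\tau$ generators of degree $\nu$ and $r$ generators of degree
$q$. Hence Lemma \ref{lem-standard} provides a standard graded Cohen-Macaulay domain
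of dimension $d$ with $h$-polynomial (\ref{eq-h}).

The expression in parentheses does not change if we replace $t$ by $t^{-1}$ and then
multiply by $t^{mq+\nu}$. Thus the $h$-vector is symmetric, with the stated socle
degree, and the domain is Gorenstein by Theorem \ref{thm-stanley}. Finally, the same
expression is congruent to $1 + \tau t^\nu$ modulo $t^2$, because $q > \mu\nu$ and
$\Omega_j = 0$ for $j \leq -\mu$. Hence $h_1 = r + \tau$.
\end{proof}


\section{Non-unimodality} \label{sec-valley}

We now take $r = 3$. Valleys appear when the points lie on no surface of low degree.

\begin{proposition} \label{prop-valley}
Let $D \subset \AA^3$ be admissible. Assume that $m \geq 4$, that no non-zero
polynomial of degree at most $m-1$ vanishes on $D$, and that $m+3$ and $\tau+1$ are
coprime. Let $c \geq \tau + 3$. Then there is a constant $N$ such that, for every
sufficiently large $e$ and every $d \geq 2$, some standard graded Gorenstein domain
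of dimension $d$, codimension $c$ and socle degree $e$ satisfies
\[
h_j = \kappa \left( j - \frac{e}{2} \right)^2 + \kappa'
\qquad \hbox{whenever} \qquad
\left| j - \frac{e}{2} \right| \leq \frac{m-3}{2(m+3)} \, e - N,
\]
with $\kappa > 0$.
\end{proposition}

\begin{proof}
Put $a = c - \tau - 3$. By coprimality, we can write
\[
e = (m+3) q + (\tau + 1) \nu + a - \tau - 3,
\qquad 1 \leq \nu \leq m+3,
\]
and $q > \mu\nu$ if $e$ is large. By Theorem \ref{thm-lift} and the observation
after Lemma \ref{lem-standard}, the product of (\ref{eq-h}) and $(1+t)^a$ is the
$h$-polynomial of a Gorenstein domain of dimension $d$, codimension $c$ and socle
degree $e$. We compute its coefficients in a range $3q + N' \leq j \leq mq - N'$,
where $N'$ is large but independent of $q$. Since $e - (m+3)q$ is bounded, this will
suffice.

The third term in (\ref{eq-h}) contributes
\[
\frac{1}{1-t} \left( p(t^\nu) - t^{mq+2\nu} p(t^{-\nu}) \right)
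[q]^3 \, [\nu]^{\tau-1} (1+t)^a .
\]
The numerator has no terms of degree between $3q + N'$ and $mq - N'$. Hence this
contribution is constant in our range.

Next, let $T_j$ be the coefficient of $t^j$ in $h_D(t^q) [q]^3$, a polynomial of
degree $E = (m+3)q - 3$. Our assumption on $D$ says that
$h_D(t) (1-t)^3 \equiv 1$ modulo $t^m$. Thus $T_j = \binom{j+2}{2}$ for
$0 \leq j < mq$. So if $3q - 3 + \nu < j < mq$, then the coefficient of $t^j$ in
$\left( h_D(t^q) + t^{mq+\nu} h_D(t^{-q}) \right) [q]^3$ is
\[
T_j + T_{E+\nu-j} = \binom{j+2}{2} + \binom{E + \nu - j + 2}{2}
= \left( j - \frac{E+\nu}{2} \right)^2 + \hbox{constant}.
\]
It remains to multiply by $[\nu]^\tau (1+t)^a$, which is a symmetric polynomial of
bounded degree $e - E - \nu$. This gives the assertion, with
$\kappa = 2^a \nu^\tau$.
\end{proof}

Our first two examples come from arrangements of planes. Given general planes
$\Pi_1, \ldots, \Pi_n$ in $\AA^3$, we write $L_{ij} = \Pi_i \cap \Pi_j$ and
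$p_{ijl} = \Pi_i \cap \Pi_j \cap \Pi_l$.

\begin{proof}[Proof of Theorem \ref{thm-intro2}]
Choose an even integer $m \geq 4$ with $\frac{3}{m+3} < \delta$. Take $n = m+3$
planes, and let $D$ consist of all $\binom{m+3}{3}$ points $p_{ijl}$. The product of
the equations of the $m$ planes that miss a given point of $D$ vanishes at all other
points of $D$. Hence $F_m = k^D$. Counting dimensions, we see that no non-zero
polynomial of degree at most $m$ vanishes on $D$. Thus $h_D$ has degree $m$,
$\tau = \binom{m+2}{2}$, and $D$ is level by Lemma \ref{lem-level}.

Each line $L_{ij}$ contains $m+1$ points of $D$, and these form the support of an
element of $V = F_{m-1}^\perp$. The product of the elements belonging to $L_{ij}$ and
$L_{il}$ has support $\{p_{ijl}\}$. Therefore $V^2 = k^D$. Finally, $m+3$ is odd and
$\tau + 1 \equiv 2 \pmod{m+3}$. We conclude by Proposition \ref{prop-valley}.
\end{proof}

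For $m = 4$ this gives codimension 18. We can do better by removing a Fano plane.

\begin{proposition} \label{prop-28}
In every characteristic, there is an admissible set $D \subset \AA^3$ with
$h$-vector $(1,3,6,10,8)$.
\end{proposition}

\begin{proof}
Take seven planes, indexed by the points of the Fano plane. Let $D$ consist of the 28
points $p_{ijl}$ for which $\{i,j,l\}$ is not a Fano line. Each $L_{ij}$ contains
four points of $D$ and one omitted point. Each of the seven planes contains six of
the lines $L_{ij}$, so a polynomial of degree at most four that vanishes on all these
lines is zero. In particular, no cubic contains $D$. As before, $F_4 = k^D$. This
gives the $h$-vector.

To prove that $D$ is level, let $fF_1 \subset F_3$. For each polynomial $\ell$ of
degree at most one, let $f_\ell$ be the polynomial of degree at most three that agrees
with $\ell f$ on $D$. Let $o = p_{ijl}$ be an omitted point. If $\ell$ is an equation
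of $\Pi_i$, then $f_\ell$ vanishes at four points of $L_{ij}$, hence also at $o$. The
same holds for $\Pi_j$ and $\Pi_l$. By linearity, $f_\ell(o) = \ell(o) f_1(o)$ for all
$\ell$. Thus $f_\ell - \ell f_1$ vanishes at five points of every line, and so it is
zero. It follows that $\deg f_1 \leq 2$, and Lemma \ref{lem-level} applies.

Let $\{i,j,j'\}$ be a Fano line. By Lagrange interpolation, the value of a cubic at
$p_{ijj'}$ is a linear combination, with non-zero coefficients, of its values on
$L_{ij} \cap D$. The same is true for $L_{ij'} \cap D$. Subtracting, we get an element
of $V$ with support $(L_{ij} \cup L_{ij'}) \cap D$. Now let $p_{ijl} \in D$, and let
$\{i,j,j'\}$ and $\{l,j,j''\}$ be Fano lines. The indices $i,j,l,j',j''$ are
distinct, so $p_{ijl}$ is the only point of $D$ that lies on both
$L_{ij} \cup L_{ij'}$ and $L_{lj} \cup L_{lj''}$. Multiplying the two corresponding
elements of $V$, we conclude that $V^2 = k^D$.
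\end{proof}

Removing one more point is a borderline case, since then $\Sym^2 V$ has dimension 28
and $k^D$ has dimension 27. Here we assume that the characteristic is zero.

\begin{proposition} \label{prop-27}
If $\chara k = 0$, then a general set $D$ of $27$ points of $\AA^3$ is admissible,
with $h$-vector $(1,3,6,10,7)$.
\end{proposition}

\begin{proof}
The Minimal Resolution Conjecture holds for general points of $\PP^3$ \cite{BG}. In
our case it says that the homogeneous coordinate ring of $D$ has a resolution
\[
0 \to R(-7)^7 \to R(-5)^3 \oplus R(-6)^{11} \to R(-4)^8 \to R
\]
over the polynomial ring $R$ in four variables. Thus $D$ is level, with the stated
$h$-vector. It remains to show that $V^2 = k^D$.

Let $U \subset (\AA^3)^{27}$ be the open set of tuples of distinct points that lie on
no cubic. Over $U$, the spaces $V = F_3^\perp$ form a vector bundle of rank seven. If
$\theta \in (V^2)^\perp$, then $\theta V \subset F_3$. So $\theta$ defines a linear
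map from $V$ to the polynomials of degree at most three, and hence a map
$Q \mapsto Q_\theta$ from $\Sym^2 V$ to the polynomials of degree at most six. Let
$\mathcal{K}$ be the kernel of $\Sym^2 V \to k^D$.
\smallskip

\noindent {\bf Claim:} If $V^2 \neq k^D$ for general $D$, then for {\em every}
$D \in U$ there is a non-zero $\theta \in (V^2)^\perp$ such that
$\{ Q \in \mathcal{K} : Q_\theta = 0 \}$ has dimension at least two.
\smallskip

The pairs $(D, [\theta])$ with this property form a closed subset of
$U \times \PP^{26}$, so it is enough to prove the claim for general $D$. Since
$\dim_k \mathcal{K} \geq 2$, it suffices to show that $Q_\theta = 0$ for all
$Q \in \mathcal{K}$. We use a differentiation argument in the style of Terracini's
lemma. On an open subset of $U$, choose a basis $v_1, \ldots, v_7$ of $V$ and a
non-zero $\theta \in (V^2)^\perp$ that depend regularly on $D$. Fix a general $D$, let
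$g_i$ be the polynomial of degree at most three representing $\theta v_i$, and let
$Q = \sum q_{ij} v_i v_j \in \mathcal{K}$, where $q_{ij} = q_{ji}$. Keeping the
$q_{ij}$ and the $g_j$ fixed, we differentiate the identities
\[
\sum_{p \in D} \theta(p) \sum_{i,j} q_{ij} v_i(p) v_j(p) = 0
\qquad \hbox{and} \qquad
\sum_{p \in D} v_i(p) g_j(p) = 0
\]
along an arbitrary motion of the points, with velocities $\dot p$. As
$Q \in \mathcal{K}$, we obtain
\[
0 = \sum_{p, i, j} q_{ij} \, \dot v_i(p) \, g_j(p)
= - \sum_{p, i, j} q_{ij} \, v_i(p) \, (dg_j)_p (\dot p).
\]
Hence $\sum_{i,j} q_{ij} v_i(p) (dg_j)_p = 0$ for each $p \in D$. Multiplying by
$\theta(p)$, we see that the differential of $Q_\theta = \sum q_{ij} g_i g_j$ vanishes
on $D$. So does $Q_\theta$ itself. By the Alexander-Hirschowitz theorem \cite{AH}, no
sextic surface is singular at 21 or more general points of $\PP^3$. Thus
$Q_\theta = 0$, and the claim follows.
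\smallskip

We now exhibit a set in $U$ for which the conclusion of the claim is false. For
general $\alpha, \beta, \gamma \in k$, let
\[
D = \{ (\alpha^i \zeta, \, \beta^i \zeta^3, \, \gamma^i \zeta^4) :
i = 0,1,2, \ \zeta^9 = 1 \}.
\]
Then $k^D = \bigoplus_{\chi \in \Z/9} k^3 \zeta^\chi$. Give the coordinates $x,y,z$
the weights $1,3,4 \in \Z/9$. For a Laurent monomial $M$, write
$\bar M = M(\alpha,\beta,\gamma)$ and $[M] = (1, \bar M, \bar M^2)$. A monomial $M$ of
weight $\chi$ restricts to $[M] \zeta^\chi$. The monomials of degree at most three
have the following weights:
\[
\begin{array}{c|c|c|c|c|c|c|c|c}
0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 \\ \hline
1 & x & x^2 & y & z & xz & y^2 & yz & z^2 \\
xz^2 & y^2z & yz^2 & x^3 & xy & x^2y & x^2z & xy^2 & xyz \\
y^3 & & & z^3 & & & & &
\end{array}
\]
By Vandermonde's determinant, $D \in U$. A basis of $V$ is given by the functions
$v_\chi = w_\chi \zeta^{-\chi}$ for $\chi \neq 0, 3$, where
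\[
w_\chi = (\bar M \bar M', \, -\bar M - \bar M', \, 1)
\]
and $M, M'$ are the two monomials in column $\chi$.

To study linear dependence among the products $v_\chi v_{\chi'}$, we encode $w_\chi$
by the point $(\bar M \bar M'/\alpha\beta\gamma, \, \bar M + \bar M')$ of the plane,
and we multiply these points coordinatewise. Products with the same value of
$\chi + \chi'$ are linearly independent exactly when their points are affinely
independent, and this can be certified by specializing the parameters. The next table
lists the points, for $\gamma = 0$ in all rows but the last, and for $\beta = 0$ in
the last.
\[
\begin{array}{c|l|l}
\chi + \chi' & \hbox{products} & \hbox{points} \\ \hline
0 & v_1v_8, \ v_2v_7, \ v_4v_5 &
(0,0), \ (0,\alpha^3\beta^2), \ (\alpha^2, \alpha^3\beta^2) \\
1 & v_2v_8, \ v_4v_6, \ v_5^2 &
(0,0), \ (\alpha\beta, \alpha\beta^3), \ (\alpha^4, \alpha^4\beta^2) \\
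2 & v_1^2, \ v_4v_7, \ v_5v_6 &
(\beta^2,\alpha^2), \ (\beta^2, \alpha^2\beta^3), \ (\alpha^3\beta, \alpha^2\beta^3) \\
3 & v_1v_2, \ v_4v_8, \ v_5v_7, \ v_6^2 &
(0,\alpha^3), \ (0,0), \ (\alpha^2\beta^2, \alpha^3\beta^3), \
(\alpha^2\beta^2, \beta^4) \\
4 & v_2^2, \ v_5v_8, \ v_6v_7 &
(0,\alpha^4), \ (0,0), \ (\alpha\beta^3, \alpha\beta^4) \\
5 & v_1v_4, \ v_6v_8, \ v_7^2 &
(\beta, \alpha^2\beta), \ (0,0), \ (\beta^4, \alpha^2\beta^4) \\
6 & v_1v_5, \ v_2v_4, \ v_7v_8 &
(\alpha^2\beta, \alpha^3\beta), \ (0, \alpha^3\beta), \ (0,0) \\
7 & v_1v_6, \ v_2v_5, \ v_8^2 &
(\alpha\beta^2, \alpha\beta^2), \ (0, \alpha^4\beta), \ (0,0) \\
8 & v_1v_7, \ v_2v_6, \ v_4^2 &
(0,0), \ (0, \alpha^4\gamma), \ (1, \gamma^2)
\end{array}
\]
In rows 1 and 5 the first two products are independent, and in every other row the
first three are.

With coordinatewise operations in $k^3$, the vectors $w_5$, $w_7$, $w_8$ are
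proportional to $[1/x] w_4$, $[1/y] w_4$, $[1/z] w_4$, respectively. Define
\[
\theta_1 = \frac{[x^2z]}{w_4} \, \zeta, \qquad
\theta_5 = \frac{[y^2z]}{w_4} \, \zeta^5 .
\]
Up to non-zero scalars, we have
\begin{equation} \label{eq-theta}
\begin{array}{llll}
\theta_1 v_4 = x^2z, \ & \theta_1 v_5 = xz, \ & \theta_1 v_8 = x^2, \ &
\theta_1 v_7 = [x^2z/y] \, \zeta^3, \\[3pt]
\theta_5 v_4 = y^2z, & \theta_5 v_7 = yz, & \theta_5 v_8 = y^2, &
\theta_5 v_5 = [y^2z/x].
\end{array}
\end{equation}
The first three entries of each line lie in $F_3 = V^\perp$. Hence $\theta_1$ is
orthogonal to the products in row 1, and $\theta_5$ to those in row 5. For weight
reasons, they are orthogonal to all other products as well. It follows that
$\theta_1, \theta_5$ is a basis of $(V^2)^\perp$. Moreover, $\mathcal{K}$ has a basis
$Q_1, Q_3, Q_5$, coming from rows 1, 3, 5, in which the coefficients of $v_5^2$,
$v_6^2$, $v_7^2$, respectively, are non-zero.

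We regard $\theta_i v_\chi$ as a polynomial of degree at most three; it has weight
$i - \chi$. By (\ref{eq-theta}) and Vandermonde's determinant, $\theta_1 v_7$ involves
$x^3$, and $\theta_5 v_5$ has a non-zero constant term. Now let
$\theta = a \theta_1 + b \theta_5 \neq 0$, and suppose that
$Q = c_1 Q_1 + c_3 Q_3 + c_5 Q_5$ satisfies $Q_\theta = 0$. Only $\theta v_1$ and
$\theta v_5$ can have a constant term, and $v_1^2$ and $v_1 v_5$ do not occur in $Q$.
So the constant term of $Q_\theta$ gives $b c_1 = 0$. Only $\theta v_2$ and
$\theta v_7$ can involve $x^3$, and $v_2^2$ and $v_2v_7$ do not occur in $Q$. So the
coefficient of $x^6$ gives $a c_5 = 0$. We distinguish three cases.
\smallskip

\noindent {\bf Case 1:} $ab \neq 0$. Then $Q$ is a multiple of $Q_3$.
\smallskip

\noindent {\bf Case 2:} $b = 0$. Then $c_5 = 0$, and we show that
$(Q_3)_\theta \neq 0$. The polynomials $\theta_1 v_2$, $\theta_1 v_4$ and
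$\theta_1 v_5$ are divisible by $z$. Thus, modulo $z$, the polynomial $(Q_3)_\theta$
is a non-zero scalar times $(\theta_1 v_6)^2$. Now $\theta_1 v_6$ is a combination of
$z$ and $xy$. It is not a multiple of $z$, because $w_6$ is not proportional to
$[1/x^2] w_4$.
\smallskip

\noindent {\bf Case 3:} $a = 0$. Then $c_1 = 0$, and again $(Q_3)_\theta \neq 0$.
Indeed, $\theta_5 v_1$, $\theta_5 v_7$ and $\theta_5 v_8$ have degree at most two. On
the other hand, $\theta_5 v_6$ is a combination of $z^2$ and $xyz$, and it has degree
three because $w_6$ is not proportional to $[z/y^2] w_4$. So $(Q_3)_\theta$ has degree
six.
\smallskip

In each case $\{ Q \in \mathcal{K} : Q_\theta = 0 \}$ has dimension at most one. By
the claim, $V^2 = k^D$ for general $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-intro}]
Apply Proposition \ref{prop-valley} to the set of Proposition \ref{prop-27} if
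$\chara k = 0$, and to the set of Proposition \ref{prop-28} otherwise. Here $m = 4$,
and $\tau + 1 \in \{8, 9\}$ is coprime to $m + 3 = 7$.
\end{proof}

\begin{remark}
(i) Ten is the least codimension that Proposition \ref{prop-valley} can give. Indeed,
its assumptions imply $20 + \tau \leq |D| \leq \binom{\tau+1}{2}$, and so
$\tau \geq 7$.

(ii) We do not determine the least codimension in which Conjecture \ref{conj} fails:
our results say nothing about codimensions four through nine. In view of \cite{BI},
the most interesting case is codimension five. There a positive answer would separate
the $h$-vectors of Gorenstein domains from those of artinian Gorenstein algebras with
respect to unimodality.

(iii) The example of codimension 453 in \cite{HM} is normal, whereas we make no claim
about the singularities of our domains. We do not know whether Theorem
\ref{thm-intro} holds for normal domains in some fixed codimension.
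\end{remark}

\begin{thebibliography}{KMMNP}

\bibitem[APP]{APP} K.\ Adiprasito, S.\ Papadakis and V.\ Petrotou,
{\em Lattice polytopes and semigroup algebras: Generic Lefschetz properties and
Parseval-Rayleigh identities}, arXiv:2509.14152.

\bibitem[AH]{AH} J.\ Alexander and A.\ Hirschowitz,
{\em Polynomial interpolation in several variables},
J.\ Algebraic Geom.\ {\bf 4} (1995), 201--222.

\bibitem[BG]{BG} E.\ Ballico and A.V.\ Geramita,
{\em The minimal free resolution of the ideal of $s$ general points in $\PP^3$},
CMS Conf.\ Proc.\ {\bf 6} (1986), 1--10.

\bibitem[BI]{BI} D.\ Bernstein and A.\ Iarrobino,
{\em A nonunimodal graded Gorenstein Artin algebra in codimension five},
Comm.\ Algebra {\bf 20} (1992), 2323--2336.

\bibitem[BL]{BL} M.\ Boij and D.\ Laksov,
{\em Nonunimodality of graded Gorenstein Artin algebras},
Proc.\ Amer.\ Math.\ Soc.\ {\bf 120} (1994), 1083--1092.

\bibitem[EP]{EP} D.\ Eisenbud and S.\ Popescu,
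{\em The projective geometry of the Gale transform},
J.\ Algebra {\bf 230} (2000), 127--173.

\bibitem[Hi]{Hi} T.\ Hibi,
{\em Flawless O-sequences and Hilbert functions of Cohen-Macaulay integral domains},
J.\ Pure Appl.\ Algebra {\bf 60} (1989), 245--251.

\bibitem[HM]{HM} T.\ Hibi and S.\ Miyashita,
{\em Counterexamples to the unimodality conjecture for $h$-vectors of standard graded
Gorenstein domains}, arXiv:2612.20699.

\bibitem[IS]{IS} A.\ Iarrobino and H.\ Srinivasan,
{\em Artinian Gorenstein algebras of embedding dimension four: components of
$\PP\mathrm{Gor}(H)$ for $H = (1,4,7,\ldots,1)$},
J.\ Pure Appl.\ Algebra {\bf 201} (2005), 62--96.

\bibitem[J]{J} J.-P.\ Jouanolou,
{\em Th\'eor\`emes de Bertini et applications},
Progress in Mathematics {\bf 42}, Birkh\"auser, 1983.

\bibitem[KA]{KA} S.\ Kleiman and A.\ Altman,
{\em Bertini theorems for hypersurface sections containing a subscheme},
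Comm.\ Algebra {\bf 7} (1979), 775--790.

\bibitem[KMMNP]{KMMNP} J.\ Kleppe, J.\ Migliore, R.\ Mir\'o-Roig, U.\ Nagel and
C.\ Peterson, {\em Gorenstein liaison, complete intersection liaison invariants and
unobstructedness}, Mem.\ Amer.\ Math.\ Soc.\ {\bf 154} (2001), no.\ 732.

\bibitem[MP]{MP} J.\ McCullough and I.\ Peeva,
{\em Counterexamples to the Eisenbud-Goto regularity conjecture},
J.\ Amer.\ Math.\ Soc.\ {\bf 31} (2018), 473--496.

\bibitem[MNZ]{MNZ} J.\ Migliore, U.\ Nagel and F.\ Zanello,
{\em A characterization of Gorenstein Hilbert functions in codimension four with small
initial degree}, Math.\ Res.\ Lett.\ {\bf 15} (2008), 331--349.

\bibitem[SS]{SS} S.\ Seo and H.\ Srinivasan,
{\em On unimodality of Hilbert functions of Gorenstein Artin algebras of embedding
dimension four}, arXiv:1011.2732.

\bibitem[Se]{Se} J.-P.\ Serre,
{\em Algebraic groups and class fields},
Graduate Texts in Mathematics {\bf 117}, Springer, 1988.

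\bibitem[St1]{St1} R.\ Stanley,
{\em Hilbert functions of graded algebras},
Adv.\ Math.\ {\bf 28} (1978), 57--83.

\bibitem[St2]{St} R.\ Stanley,
{\em Log-concave and unimodal sequences in algebra, combinatorics, and geometry},
Ann.\ New York Acad.\ Sci.\ {\bf 576} (1989), 500--535.

\end{thebibliography}

\end{document}
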